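# Sieved random iterations: optimal path regularity and a cube law for the dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marynych and Molchanov proved that sieved backward iterations of random Lipschitz maps converge uniformly on Vapnik–Chervonenkis classes, and that the limit process has finite variation. We prove sharp forms of both statements on any complete separable metric space, assuming only logarithmic moments and a negative Lyapunov exponent. We also settle their two conjectures on the sieved Bernoulli convolution. To do so, we prove that the information rate of the deletion channel with retention probability $x$ and i.i.d. input on $q$ letters is asymptotic to $(q-1)^2x^3/12$ as $x\downarrow0$.

## 1. Known results and new results

All logarithms are natural. Let $f_1,f_2,\dots$ be i.i.d. random Lipschitz maps of a complete separable metric space $(\mathbb X,d)$, and fix $z_0\in\mathbb X$. Independently, let $U_1,U_2,\dots$ be i.i.d. with law $\mu$ on a measurable space. For $I=\{k_1<\dots<k_r\}$ write $f_I=f_{k_1}\circ\dots\circ f_{k_r}$, with $f_\varnothing=\mathrm{id}$. The sieved iterations of [MM] are
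$$I_n(A)=\{k\le n:U_k\in A\},\qquad \zeta_n(A)=f_{I_n(A)}(z_0),\qquad \zeta(A)=\lim_n\zeta_n(A).$$
When $\mu$ is uniform on $[0,1]$, write $\zeta(x)=\zeta([0,x])$. This is the restriction to $(0,1]$ of the scale invariant process of [MM], so results on $[a,1]$ transfer to all compact subintervals of $(0,\infty)$.

For measurability we adopt the usual convention that a class $\mathcal A$ of sets has a countable subclass whose indicators approximate each $1_A$, $A\in\mathcal A$, pointwise along a sequence. The class is *Glivenko–Cantelli* if $\sup_{A\in\mathcal A}\big||I_n(A)|/n-\mu(A)\big|\to0$ a.s.

### 1.1 Convergence and paths

Marynych and Molchanov [MM, §§4–5] assume
$$\mathbb X=\mathbb R,\quad E\operatorname{Lip}f_1<\infty,\quad E\log\operatorname{Lip}f_1<0,\quad E|f_1(z_0)-z_0|<\infty.\tag{1}$$
They prove that $\zeta_n\to\zeta$ a.s. uniformly on Vapnik–Chervonenkis classes with $\inf_A\mu(A)>0$, and that $\zeta(x)$ is càdlàg with finite variation on $[a,1]$. They also bound the expected $p$-variation when $p\le1$ and $E(\operatorname{Lip}f_1)^p<1$. I know of no later improvement.

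We assume only Elton's conditions [E] for convergence of the unsieved iteration:
$$E\log^+\operatorname{Lip}f_1<\infty,\quad E\log^+d(f_1(z_0),z_0)<\infty,\quad \chi:=\inf_m\frac{E\log\operatorname{Lip}(f_1\circ\dots\circ f_m)}m<0.\tag{H}$$
The value $\chi=-\infty$ is allowed. Clearly (1) implies (H).

**Theorem 1.** Let $\mathcal A$ be a class with $a:=\inf_{A\in\mathcal A}\mu(A)>0$.

(a) Suppose that $\mathcal A$ is Glivenko–Cantelli, (H) holds, and $0<\gamma<|\chi|$. Then a.s. all the limits $\zeta(A)$ exist, and there is a random $C<\infty$ such that
$$d(\zeta_n(A),\zeta(A))\le Ce^{-\gamma\mu(A)n}\qquad\text{for all }n\ge0,\ A\in\mathcal A.$$

(b) If $\mathcal A$ is not Glivenko–Cantelli, there is a system of two affine maps satisfying (1) for which $\zeta_n$ a.s. fails to converge uniformly on $\mathcal A$.

Now let $\mu$ be uniform on $[0,1]$ and fix $a\in(0,1)$. Let $N(\varepsilon)$ be the largest number of disjoint intervals $(u,v]\subset(a,1]$ with $d(\zeta(u),\zeta(v))>\varepsilon$. For nondecreasing $\varphi:[0,\infty)\to[0,\infty)$, let $V_\varphi$ be the supremum of $\sum_i\varphi\big(d(\zeta(x_{i-1}),\zeta(x_i))\big)$ over partitions of $[a,1]$.

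**Theorem 2.** Assume (H).

(a) Almost surely $\zeta$ is càdlàg,
$$\limsup_{\varepsilon\downarrow0}\frac{N(\varepsilon)}{\log(1/\varepsilon)}\le\frac{\log(1/a)}{|\chi|},$$
and $V_\varphi<\infty$ whenever $\int_0^1\varphi(r)\,dr/r<\infty$.

(b) Let $f_k(z)=M_kz+Q_k$ on $\mathbb R$. Suppose that $E|\log|M_1||<\infty$, that $P(f_1=\mathrm{id})=0$, and that no point is a.s. fixed by $f_1$. Then a.s.
$$\lim_{\varepsilon\downarrow0}\frac{N(\varepsilon)}{\log(1/\varepsilon)}=\frac{\log(1/a)}{|\chi|},\qquad\text{and}\qquad V_\varphi<\infty\iff\int_0^1\frac{\varphi(r)}r\,dr<\infty .$$

The finite variation theorem of [MM] is the case $\varphi(r)=r$ under (1). Part (b) shows that the constant and the integral test in (a) are both optimal. For such affine maps, (H) is necessary even for convergence at a single $x$ [GM].

### 1.2 The sieved Bernoulli convolution

Take $f_k(z)=\lambda z+X_k$, where the $X_k$ are fair bits, and let $\mu_{\lambda,x}$ be the law of $(\zeta(x),\zeta(1))$. In [MM, §7] it is proved that $\mu_{1/2,x}$ is singular for $x>0.7729\ldots$ and that
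$$\dim_H\mu_{1/2,x}\ge2-\log_2(1+x).\tag2$$
Singularity for all $x\in(0,1)$ and equality in (2) are both conjectured there.

We relate these questions to the deletion channel. Let $X=(X_i)_{i\ge1}$ be i.i.d. with a law $\rho$ supported on exactly $q$ letters, $2\le q<\infty$. Retain each index independently with probability $x$. Let $S_1<S_2<\cdots$ be the retained indices, and put $S_0=0$, $Y_j=X_{S_j}$ and $T_n=\max\{j:S_j\le n\}$. The mutual information rate is
$$R(x)=\lim_n\frac1nI(X_1^n;Y_1^{T_n}).$$

For fair bits, the best bounds I know as $x\downarrow0$ are the following.

- Drmota, Szpankowski and Viswanathan [DSV] proved $R(x)=O(x^{4/3}\log(1/x))$.
- Jeong and Pernice [JP] proved in 2026 that $R(x)>0$ for all $x>0$, with $R(x)=\Omega(x^{362})$. They also gave an explicit annealed upper bound, whose Taylor expansion is $(1/4+o(1))x^3$.

We determine the exponent and the constant.

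**Theorem 3.** (a) For every such $\rho$,
$$\lim_{x\downarrow0}\frac{R(x)}{x^3}=\frac{(q-1)^2}{12}.$$

(b) For fair bits, $0<\lambda\le1/2$ and $0<x<1$, we have $\dim_H\mu_{\lambda,x}=(2\log2-R(x))/\log(1/\lambda)$. In particular,
$$\dim_H\mu_{1/2,x}=2-\frac{x^3}{12\log2}+o(x^3)\qquad(x\downarrow0).$$
For every $x\in(0,1)$, the measure $\mu_{1/2,x}$ is singular and (2) is strict.

So the first conjecture is true and the second is false. Given the dimension formula, singularity also follows from [JP]; our proof does not use their results.

## 2. Proof of Theorem 1

Let $\mathcal T_n=\{I_n(A):A\in\mathcal A\}$. We use the theorem of Vapnik–Chervonenkis and Steele [VC, S]: $n^{-1}\log|\mathcal T_n|$ converges a.s. to a constant, which is zero if and only if $\mathcal A$ is Glivenko–Cantelli.

**(a)** Choose $\gamma'\in(\gamma,|\chi|)$ and put $\eta=(\gamma'-\gamma)a/4$. Choose $m$ with $E\log\operatorname{Lip}f_{\{1,\dots,m\}}<-\gamma'm$. For $K>0$ put
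$$\tau(y)=\max(-mK,\min(y,mK)),\qquad e_k=(\log\operatorname{Lip}f_k-K)^+.$$
Fix $K$ so large that $E\tau(\log\operatorname{Lip}f_{\{1,\dots,m\}})<-\gamma'm$ and $Ee_1<\eta$.

Split a set $I\subset\{1,\dots,n\}$ into $\lfloor|I|/m\rfloor$ successive blocks $B$ of size $m$ and a shorter remainder. For every block, and for the remainder, submultiplicativity gives $\log\operatorname{Lip}f_B\le mK+\sum_{k\in B}e_k$. Hence
$$\log\operatorname{Lip}f_I\le\sum_B\tau(\log\operatorname{Lip}f_B)+mK+\sum_{k\le n}e_k.\tag3$$
The last sum does not depend on $I$, and a.s. it is eventually at most $\eta n$. For fixed $I$, Hoeffding's inequality gives
$$P\Big(\sum_B\tau(\log\operatorname{Lip}f_B)>-\gamma'm\lfloor|I|/m\rfloor+\eta n\Big)\le e^{-\eta^2n/(2mK^2)}.$$

Condition on $(U_k)$. Since $|\mathcal T_n|=e^{o(n)}$, a union bound and Borel–Cantelli show that eventually this event fails for every $I\in\mathcal T_n$. Also $|I_n(A)|=\mu(A)n+o(n)$ uniformly in $A$. So by (3), a.s. for all large $n$ and all $A$,
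$$\log\operatorname{Lip}f_{I_n(A)}\le-\gamma'\mu(A)n+3\eta n.$$
By (H) and Borel–Cantelli, eventually $d(f_{n+1}(z_0),z_0)\le e^{\eta n}$. Therefore, for all large $n$ and all $A$,
$$d(\zeta_{n+1}(A),\zeta_n(A))\le\operatorname{Lip}f_{I_n(A)}\cdot d(f_{n+1}(z_0),z_0)\le e^{-\gamma\mu(A)n}.$$
For each remaining $n$, the left side takes finitely many values as $A$ varies. Summing the geometric series, with $\mu(A)\ge a$, proves (a).

**(b)** Now $|\mathcal T_n|$ grows exponentially. By the Sauer–Shelah lemma, a family of subsets of $\{1,\dots,n\}$ that shatters no set of size at least $\delta n$ has at most $\sum_{i<\delta n}\binom ni$ members. So there is a deterministic $\delta>0$ such that a.s., for large $n$, the family $\mathcal T_n$ shatters a set $J_n$ with $|J_n|\ge\delta n$. Choose $J_n$ as a function of $\mathcal T_n$.

Take $z_0=0$ and $f_k(z)=M_kz+1$, where $\log M_k=\sigma_k-\delta/4$ and the $\sigma_k$ are fair signs. Then (1) holds. Let $I_n^*$ be the lexicographically first member of $\mathcal T_n$ with $I_n^*\cap J_n=\{k\in J_n:\sigma_k=1\}$.

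Given $(U_k)$ and the signs in $J_n$, the set $I_n^*$ is fixed and the other signs are still independent and fair. Hoeffding's inequality and Borel–Cantelli therefore give $\sum_{k\in I_n^*}\sigma_k=|J_n|/2+o(n)$ a.s. Consequently
$$\sup_A\zeta_n(A)\ge e^{-1}\prod_{k\in I_n^*}M_k\ge e^{\delta n/4-o(n)}\to\infty.$$
Each $\zeta_n$ is bounded on $\mathcal A$, so uniform convergence is impossible. ∎

## 3. Proof of Theorem 2

**(a)** Apply Theorem 1(a) to the intervals $[0,x]$, $a\le x\le1$. As a uniform limit of càdlàg step functions, $\zeta$ is càdlàg. If $(u,v]\subset(a,1]$ contains none of $U_1,\dots,U_n$, then $\zeta_n(u)=\zeta_n(v)$, and so
$$d(\zeta(u),\zeta(v))\le2Ce^{-\gamma un}.\tag4$$
Thus the $(n+1)$-st largest increment along any partition is at most $2Ce^{-\gamma an}$. It follows that $V_\varphi\le\sum_{n\ge0}\varphi(2Ce^{-\gamma an})$, which is finite if $\int_0^1\varphi(r)\,dr/r<\infty$.

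Fix $a=a_0<\dots<a_r=1$ and put $n_i=\lceil\log(2C/\varepsilon)/(\gamma a_{i-1})\rceil$. In a family of disjoint intervals, at most $r$ are not contained in one of the cells $(a_{i-1},a_i]$. By (4) and the strong law,
$$N(\varepsilon)\le r+\sum_i\#\{k\le n_i:U_k\in(a_{i-1},a_i]\}=(1+o(1))\frac{\log(1/\varepsilon)}\gamma\sum_i\frac{a_i-a_{i-1}}{a_{i-1}}.$$
Refine the partition and let $\gamma\uparrow|\chi|$.

**(b)** Here $\chi=E\log|M_1|$. The law of $\zeta(1)$ has no atoms, by the following classical argument. Otherwise let $B$ be the finite set of atoms of maximal mass. Invariance of the law under $f_1$ forces $f_1^{-1}(B)\subset B$ a.s. So $f_1$ permutes $B$ and a.s. fixes its barycentre, contrary to assumption.

Let $W_k$ be the limit of the backward iteration of those $f_j$ with $j>k$ and $U_j<U_k$. It has the law of $\zeta(1)$ and is independent of $(U_k,f_k)$. Hence $D_k=|f_k(W_k)-W_k|$ is a.s. positive and independent of $U_k$. The sequence $(U_k,D_k)$ is a factor of an i.i.d. sequence, so it is stationary and ergodic.

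By uniform convergence, the jump of $\zeta$ at $U_k\in(a,1]$ is the limit of the jumps of $\zeta_n$ there. Its size is therefore
$$D_k\exp\Big(\sum_{j<k}1_{\{U_j<U_k\}}\log|M_j|\Big)=D_k\,e^{-|\chi|U_kk+o(k)}.$$
We used the strong law for $\sum_j1_{\{U_j<x\}}\log|M_j|$ uniformly in $x$. Uniformity follows from monotonicity in $x$ after separating positive and negative parts.

Fix $\delta,\eta>0$ and a partition as above. Apart from finitely many $k$, the jump exceeds $\varepsilon$ whenever
$$U_k\in(a_{i-1},a_i],\qquad D_k>\delta,\qquad k\le\frac{\log(\delta/\varepsilon)}{|\chi|a_i+\eta}.$$
By the ergodic theorem, the number $N'(\varepsilon)\le N(\varepsilon)$ of jumps exceeding $\varepsilon$ satisfies
$$\liminf_{\varepsilon\downarrow0}\frac{N'(\varepsilon)}{\log(1/\varepsilon)}\ge P(D_1>\delta)\sum_i\frac{a_i-a_{i-1}}{|\chi|a_i+\eta}.$$
Let $\delta,\eta\downarrow0$ and refine the partition. With (a), this gives the asserted limit.

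It also shows that the $n$-th largest jump is at least $e^{-cn}$ for some $c<\infty$ and all $n\ge n_0$. Hence $V_\varphi\ge\sum_{n\ge n_0}\varphi(e^{-cn}/2)$, which is infinite if the integral diverges. ∎

## 4. Reduction of the information rate to one block

We turn to Theorem 3. The plan is to compare $R(x)$ with the information in $t/x^2$ output letters, then let $x\downarrow0$, then let $t\to\infty$.

Revealing block boundaries is a standard device for the deletion channel. Revealing them exactly would cost order $\log(1/x)$ per block, which is too much. We reveal them only to precision $x^{-2}$, at a cost of $O(\log t)$.

Let $V$ be uniform on $\{0,\dots,h-1\}$ and independent of $(X,S)$. Put
$$I_{\ell,h}=I\big(X;(X_{V+S_j})_{1\le j\le\ell}\big).$$

**Lemma 4.** The limit $R(x)$ exists and equals $\lim_n n^{-1}I(X_1^n;Y_1^n)$. For all integers $\ell,h\ge1$,
$$\frac x\ell\Big(I_{\ell,h}-\log\Big(1+\frac{\sqrt\ell}{xh}\Big)-2\Big)\le R(x)\le\frac x\ell I_{\ell,1}.\tag5$$

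*Proof.* The sequence $Y$ is i.i.d. with law $\rho$. Conditioning also on $S_1,\dots,S_m$ gives $H(Y_{m+1}^{m+\ell}\mid X,Y_1^m)\ge H(Y_1^\ell\mid X)$. So $I_{m,1}$ is subadditive, and $I_{m,1}/m\to\kappa:=\inf_\ell I_{\ell,1}/\ell$.

Let $m=\lfloor xn\rfloor$. Each of the words $Y_1^m$ and $Y_1^{T_n}$ has conditional entropy at most $\log(n+1)+E|T_n-m|\log q=o(n)$ given the other. Thus
$$I(X_1^n;Y_1^{T_n})=I(X;Y_1^{T_n})=I_{m,1}+o(n).$$
This proves $R(x)=x\kappa$ and the upper bound in (5).

Given $Y_1^{T_n}$, the later output letters are independent of $X_1^n$. So $I(X_1^n;Y_1^{T_n})=I(X_1^n;Y_1^n,T_n)$, which differs from $I(X_1^n;Y_1^n)$ by at most $\log(n+1)$.

For the lower bound, cut the i.i.d. sequence $(X_{V+S_j})_{1\le j\le K\ell}$ into blocks $B=(B_0,\dots,B_{K-1})$ of length $\ell$. Write
$$V+S_{k\ell}=hW_k+V_k,\qquad W_k\in\mathbb Z,\quad 0\le V_k<h,$$
and let $W=(W_0,\dots,W_{K-1})$.

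The remainder $V_k$ is uniform and independent of $(S_{k\ell+j}-S_{k\ell})_{j\ge1}$. The sequence $X^{(k)}=(X_{hW_k+i})_{i\ge1}$ is i.i.d. and independent of $(V,S)$. Therefore $I(X^{(k)};B_k)=I_{\ell,h}$. Since $X^{(k)}$ is a function of $(X,W)$ and the blocks are independent,
$$KI_{\ell,h}\le\sum_kI(X,W;B_k)\le I(X,W;B)\le I(X,V;B)+H(W)=I_{K\ell,1}+H(W).$$

We have $W_0=0$, and each increment of $W$ has the law of $\lfloor(V+S_\ell)/h\rfloor$. This variable is within $1$ of $S_\ell/h$, so its standard deviation is at most $\sigma=1+\sqrt\ell/(xh)$. The Gaussian bound for the entropy of an integer variable shows that its entropy is at most $\frac12\log(2\pi e(\sigma^2+\frac1{12}))\le\log\sigma+2$.

Hence $H(W)\le K(\log\sigma+2)$. Divide by $K\ell$ and let $K\to\infty$. ∎

## 5. The scaling limit of one block

Put $\beta=\sqrt{q-1}$ and $p_t(y)=(2\pi t)^{-1/2}e^{-y^2/2t}$. Let $Z(s,u;t,v)$ be the fundamental solution of the stochastic heat equation $\partial_tZ=\frac12\partial_v^2Z+\beta Z\xi$, where $\xi$ is space-time white noise. We use the following facts from [AKQ1, §3].

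- The field $Z$ is positive and satisfies the Chapman–Kolmogorov equation.
- $Z(s,u;t,v)$ depends only on the noise in $[s,t]$ and has mean $p_{t-s}(v-u)$.
- The law of $Z(s,u;t,v)/p_{t-s}(v-u)$ depends only on $\beta^4(t-s)$.

For a probability measure $\nu$, put $Z_\nu(t)=\iint Z(0,u;t,v)\,\nu(du)\,dv$. The chaos expansion defining $Z$ gives
$$Z_\nu(t)=1+\sum_{k\ge1}\beta^kJ_kF_k,\qquad F_k(s,y)=(\nu*p_{s_1})(y_1)\prod_{r=2}^kp_{s_r-s_{r-1}}(y_r-y_{r-1}).\tag6$$
Here $J_k$ is the multiple Wiener integral, an isometry on $L^2(\mathcal D_k)$, where $\mathcal D_k=\{0<s_1<\dots<s_k\le t\}\times\mathbb R^k$.

**Lemma 5.** Fix $t>0$ and let $\ell=\lfloor t/x^2\rfloor$. Take either $h=1$ and $\nu=\delta_0$, or $h=\lceil x^{-2}\rceil$ and $\nu=\mathrm U$, the uniform law on $[0,1]$. Then
$$\lim_{x\downarrow0}I_{\ell,h}=E[Z_\nu(t)\log Z_\nu(t)].$$

The view of subsequence counts as polymers in a rank-one environment appears in [JP]. We use the chaos method of [AKQ2], adapted to this dependent environment.

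*Proof.* **Step 1: the likelihood ratio.** In this proof, let $(X_i)_{i\in\mathbb Z}$ and $(Y_j)_{j\ge1}$ be *independent* i.i.d. sequences with law $\rho$. Put
$$\omega_{j,i}=\beta^{-1}\big(1_{\{X_i=Y_j\}}/\rho(Y_j)-1\big).$$
This variable is bounded and has variance one. It is centred given $X_i$, and also centred given $Y_j$.

The joint law defining $I_{\ell,h}$ has density
$$\Lambda_x=E_{V,S}\prod_{j\le\ell}(1+\beta\omega_{j,V+S_j})$$
with respect to the product of its marginals, where $E_{V,S}$ averages over $V$ and $S$ only. So $I_{\ell,h}=E[\Lambda_x\log\Lambda_x]$.

Call $(\mathbf j,\mathbf i)$ *admissible* if $1\le j_1<\dots<j_k\le\ell$ and $i_1<\dots<i_k$. The products $\omega_{\mathbf j,\mathbf i}=\prod_r\omega_{j_r,i_r}$ over admissible tuples of all lengths are orthonormal. Indeed, for two distinct tuples, some $X_i$ or $Y_j$ occurs in exactly one factor.

Tile $(0,\infty)\times\mathbb R$ by the cells
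$$c(j,i)=\big(x^2(j-1),\,x^2j\big]\times\big(x^2(i-j/x),\,x^2(i+1-j/x)\big],$$
each of area $x^4$. Put $c(\mathbf j,\mathbf i)=\prod_rc(j_r,i_r)$. For $F\in L^2(\mathcal D_k)$ define
$$J_{x,k}F=x^{-2k}\sum_{\text{admissible}}\omega_{\mathbf j,\mathbf i}\int_{c(\mathbf j,\mathbf i)}F.$$
By orthonormality and Cauchy–Schwarz, $\|J_{x,k}F\|_2\le\|F\|_2$. Expanding the product in $\Lambda_x$ gives the orthogonal decomposition
$$\Lambda_x=1+\sum_{k\ge1}\beta^kJ_{x,k}F_{x,k}.\tag7$$
Here $F_{x,k}=x^{-2k}P(V+S_{j_r}=i_r\text{ for all }r)$ on each admissible $c(\mathbf j,\mathbf i)$, and $F_{x,k}=0$ elsewhere.

**Step 2: the kernels converge.** We have $P(S_j=i)=xP(\mathrm{Bin}(i-1,x)=j-1)$. If $x^2j\to s>0$ and $x^2(i-j/x)\to y$, this binomial has variance $(s+o(1))/x^2$, and its mean exceeds $j-1$ by $(y+o(1))/x$. Stirling's formula gives
$$x^{-2}P(S_j=i)\to p_s(y).\tag8$$

For $x\le1/2$ and $|\theta|\le\pi$,
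$$|Ee^{\mathrm i\theta S_1}|^2=\frac{x^2}{x^2+4(1-x)\sin^2(\theta/2)}\le\Big(1+\frac{2\theta^2}{\pi^2x^2}\Big)^{-1}.$$
Fourier inversion for $j\ge2$, and inspection for $j=1$, yield
$$\sup_iP(S_j=i)\le Cx/\sqrt j\tag9$$
with an absolute constant $C$.

Put $s_0=j_0=0$. On an admissible cell, $s_r-s_{r-1}\le2x^2(j_r-j_{r-1})$. So (9) and independence of increments give, for an absolute constant $C_1$,
$$0\le F_{x,k}(s,y),\,F_k(s,y)\le b_k(s):=C_1^k\prod_{r=1}^k(s_r-s_{r-1})^{-1/2}.$$
The integral of $b_k$ over the time simplex is $C_1^k(\pi t)^{k/2}/\Gamma(1+k/2)$.

Fix $0<s_1<\dots<s_k<t$. The function $F_{x,k}(s,\cdot)$ is either zero or a probability density, and it is a density for small $x$. By (8), and because $x^2V$ converges in law to $\nu$, it converges pointwise to the density $F_k(s,\cdot)$. By Scheffé's lemma it converges in $L^1(dy)$. Now
$$\int|F_{x,k}-F_k|^2\,dy\le b_k(s)\int|F_{x,k}-F_k|\,dy\le2b_k(s),\qquad \int F_{x,k}^2\,dy\le b_k(s).$$
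Dominated convergence and the formula for $\int b_k$ give
$$F_{x,k}\to F_k\text{ in }L^2(\mathcal D_k),\qquad\sum_k\beta^{2k}\sup_{x\le1/2}\|F_{x,k}\|_2^2<\infty.\tag{10}$$

**Step 3: the environment converges to white noise.** Let $g\in C_c((0,t)\times\mathbb R)$, with cell averages $\bar g(j,i)$. Then
$$J_{x,1}g=\sum_{j\le\ell}v_j,\qquad v_j=x^2\sum_i\bar g(j,i)\,\omega_{j,i}.$$
Only indices with $|i-j/x|=O(x^{-2})$ contribute. Given $Y_j$, the variable $v_j$ is a sum of $O(x^{-2})$ independent centred terms of size $O(x^2)$. Hence $Ev_j^4=O(x^4)$.

Given $X$, the $v_j$ are independent and centred. Let $\sigma_j^2=E[v_j^2\mid X]$. Then
$$E\sum_j\sigma_j^2=x^4\sum_{j,i}\bar g(j,i)^2\to\|g\|_2^2.$$
When $|j-j'|>C_g/x$, the variables $\sigma_j^2$ and $\sigma_{j'}^2$ involve disjoint sets of the $X_i$, so they are independent. Since $E\sigma_j^4\le Ev_j^4$,
$$\operatorname{Var}\sum_j\sigma_j^2=O(x^{-2}\cdot x^{-1}\cdot x^4)\to0,\qquad\sum_jEv_j^4=O(x^2)\to0.$$
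Lyapunov's central limit theorem, applied conditionally on $X$, gives $J_{x,1}g\Rightarrow J_1g$. By linearity, this holds jointly for finitely many $g$.

**Step 4: conclusion.** Let $F=g_1\otimes\dots\otimes g_k$, where the $g_r$ are as in Step 3 and their time supports lie in disjoint compact intervals, in increasing order. Such functions span a dense subspace of $L^2(\mathcal D_k)$.

Suppose $c(j,i)$ meets the support of $g_r$ and $c(j',i')$ meets that of $g_{r+1}$. Then for some $\delta>0$ and all small $x$,
$$j'-j\ge\delta x^{-2},\qquad i'-i\ge\delta x^{-3}-O(x^{-2})>0.$$
So every contributing tuple is admissible, and
$$J_{x,k}F=\prod_rJ_{x,1}g_r\ \Rightarrow\ \prod_rJ_1g_r=J_kF,$$
jointly for finitely many $k$ and $F$.

All the operators $J_{x,k}$ and $J_k$ are contractions. So (6), (7), (10) and approximation in $L^2$ give $\Lambda_x\Rightarrow Z_\nu(t)$. By (10), $E\Lambda_x^2$ is bounded. Hence $\Lambda_x\log\Lambda_x$ is uniformly integrable, and its expectation converges. ∎

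## 6. Entropy growth for the stochastic heat equation

Let $m_r(t)=E[(Z(0,0;t,0)/p_t(0))^r]$. Das and Tsai [DT, Theorem 1.1(a)] proved that, for $\beta=1$ and every real $r>0$,
$$\lim_{t\to\infty}t^{-1}\log E\big[(Z(0,0;2t,0)e^{t/12})^r\big]=r^3/12.$$
By scaling, for our $\beta$,
$$\lim_{t\to\infty}t^{-1}\log m_r(t)=\beta^4(r^3-r)/24.\tag{11}$$

**Lemma 6.**
$$\limsup_{t\to\infty}\frac{E[Z_{\delta_0}(t)\log Z_{\delta_0}(t)]}t\le\frac{\beta^4}{12}\le\liminf_{t\to\infty}\frac{E[Z_{\mathrm U}(t)\log Z_{\mathrm U}(t)]}t.$$

*Proof.* If $G>0$ has mean one, Jensen's inequality under the measure $G\,dP$ gives
$$(r-1)E[G\log G]\le\log EG^r\qquad(r>0).\tag{12}$$

First let $r>1$. The variable $Z_{\delta_0}(t)$ is the average of $Z(0,0;t,v)/p_t(v)$ against $p_t(v)\,dv$. By convexity, $EZ_{\delta_0}(t)^r\le m_r(t)$. By (11) and (12), the upper limit is at most $\beta^4r(r+1)/24$. Let $r\downarrow1$.

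Now let $0<r<1$. Let $\mathcal G$ be generated by the noise in $[1,t+1]$. For $k\in\mathbb Z$ put
$$G_k=Z(0,0;t+2,k),\qquad A_k=\iint p_1(u)\,Z(1,u;t+1,v)\,p_1(k-v)\,du\,dv.$$
Apply Chapman–Kolmogorov to $G_k$ at times $1$ and $t+1$. Independence and Minkowski's inequality give
$$E[G_k\mid\mathcal G]=A_k,\qquad E[G_k^2\mid\mathcal G]\le m_2(1)^2A_k^2.$$
By Hölder's inequality, $A_k^{2-r}\le E[G_k^r\mid\mathcal G]\,E[G_k^2\mid\mathcal G]^{1-r}$. Therefore
$$EA_k^r\le m_2(1)^{2-2r}EG_k^r=m_2(1)^{2-2r}\,p_{t+2}(k)^r\,m_r(t+2).$$

Since $p_1\ge p_1(1)$ on $[-1,1]$,
$$\int_0^1\!\!\int_{\mathbb R}Z(1,u;t+1,v)\,dv\,du\le p_1(1)^{-2}\sum_kA_k.$$
The left side has the law of $Z_{\mathrm U}(t)$. By subadditivity of $z\mapsto z^r$, with constants independent of $t$,
$$EZ_{\mathrm U}(t)^r\le C\,m_r(t+2)\sum_kp_{t+2}(k)^r\le C'\sqrt{t+2}\;m_r(t+2).$$
Divide (12) by $r-1<0$ and use (11). The lower limit is at least $\beta^4r(r+1)/24$. Let $r\uparrow1$. ∎

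## 7. Proof of Theorem 3

**(a)** In (5), take $\ell=\lfloor t/x^2\rfloor$ and $h=\lceil x^{-2}\rceil$, so that $\sqrt\ell/(xh)\le\sqrt t$. Lemma 5 gives
$$\liminf_{x\downarrow0}\frac{R(x)}{x^3}\ge\frac{E[Z_{\mathrm U}(t)\log Z_{\mathrm U}(t)]-\log(1+\sqrt t)-2}t,$$
$$\limsup_{x\downarrow0}\frac{R(x)}{x^3}\le\frac{E[Z_{\delta_0}(t)\log Z_{\delta_0}(t)]}t.$$
Let $t\to\infty$ and apply Lemma 6, with $\beta^4=(q-1)^2$.

**(b)** The measure $\mu_{\lambda,x}$ is stationary for the planar maps
$$(u,v)\mapsto(\lambda u+b,\lambda v+b),\qquad(u,v)\mapsto(u,\lambda v+b),\qquad b\in\{0,1\},$$
chosen with probabilities $x/2$ and $(1-x)/2$ respectively. The top Lyapunov exponent is $x\log\lambda<0$.

As in [MM], we use Feng's theorem [F] that the stationary measure of a finite affine system with negative top exponent is exact dimensional. For a compactly supported exact dimensional measure, the Hausdorff and entropy dimensions agree [Y]. Thus
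$$\dim_H\mu_{\lambda,x}=\lim_n\frac{H_n}{n\log(1/\lambda)},$$
where $H_n$ is the entropy of $\mu_{\lambda,x}$ on the square grid of mesh $\lambda^n$.

We have $\zeta(x)=\sum_j\lambda^{j-1}Y_j$ and $\zeta(1)=\sum_i\lambda^{i-1}X_i$. Since $\lambda\le1/2$, distinct binary words of length $n$ give partial sums at least $\lambda^{n-1}$ apart, and the tails are at most $2\lambda^n$. So the pair $(X_1^n,Y_1^n)$ and the grid square determine each other up to boundedly many choices. By Lemma 4,
$$H_n=H(X_1^n,Y_1^n)+O(1)=2n\log2-nR(x)+o(n).$$
This is the dimension formula, and the expansion follows from (a).

The output for a smaller $x$ is obtained by further independent deletions, so $R$ is nondecreasing by data processing. By (a), $R(x)>0$ for every $x>0$. Hence $\mu_{1/2,x}$ has exact dimension below $2$ and is singular.

Finally, (5) with $\ell=1$ gives $R(x)\le x\log2<\log(1+x)$ for $0<x<1$. So (2) is strict. ∎
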